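\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate,a4}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\edom}{edom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fX}{\mathfrak{X}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Realization theory at a single matrix size]{Realization theory of noncommutative rational functions at a single matrix size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
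Vol\v{c}i\v{c} showed that a totally reduced realization of a noncommutative rational function describes its stable extended domain, and Porat and Vinnikov identified that set with the domain. Stability is a condition on infinitely many matrix sizes. We show that it is redundant at every size $N\ge d$, where $d$ is the Sylvester degree. At such sizes the extended domain equals the domain, and the determinant of a minimal pencil is the least common denominator of the minors of the generic evaluation. Totally reduced realizations exist about every point of the domain.

We also improve the size bounds for identity testing. A full pencil of size $n$ is invertible on generic matrices of every size $N\ge n/2$, which halves the bound of Derksen and Makam. A nonzero function that is defined at some point of size $m$ is nonzero on matrices of size $O(m\,d^{2/3}\log^3 d)$. In particular, polynomial identities of $k\times k$ matrices require branching programs of size $k^{3/2-o(1)}$. Finally, we give a sharp bound in the local-global principle for linear dependence.
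\end{abstract}

\maketitle

\section{Introduction}

A rational matrix function of one variable has a minimal realization, and the determinant of its pencil records the poles of the function with their multiplicities. A noncommutative (nc) rational function $\rr$ in $z_1,\dots,z_g$ has a similar description,
\begin{equation}\label{e:rep}
\rr=uL^{-1}v,\qquad L=A_0+A_1z_1+\dots+A_gz_g,
\end{equation}
with scalar matrices $u,v,A_j$ \cite{CR}. Its poles are harder to see. Evaluating $\rr$ on a tuple $T$ of generic $N\times N$ matrices gives a matrix $\rr(T)$ of commutative rational functions, whose common domain is the \emph{extended domain} $\edom_N\rr$. Identities of $N\times N$ matrices can cancel denominators in $\rr(T)$. For instance, $z_1^{-1}z_2z_1$ has no poles when $N=1$.

The established remedy is the \emph{stable} extended domain, which consists of the points $p$ such that every direct sum $p\oplus\dots\oplus p$ lies in the extended domain. Vol\v{c}i\v{c} \cite[Theorem 5.5, Corollary 5.9, Theorem 5.10]{Vol18} proved that $\rr$ has a totally reduced realization about almost every point of its domain, and that such a realization describes the stable extended domain. He also proved that the dimension of a minimal realization does not depend on the point; it is called the \emph{Sylvester degree} of $\rr$. Porat and Vinnikov \cite{PV2} later showed that the stable extended domain is the domain.

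Our purpose is to replace the infinitely many sizes in these results by one explicit size.

\subsection{Main results and reader's guide}

Let $\rr\ne0$ have Sylvester degree $d$, and let \eqref{e:rep} be a representation of least size. The ground field has characteristic $0$.

Section \ref{s:prelim} fixes notation. Section \ref{s:pencils} studies pencils over the generic division algebra. By Theorem \ref{t:half}, a full pencil of size $n$ is invertible on generic matrices of every size $N\ge n/2$.

Section \ref{s:real} contains the main result, Theorem \ref{t:main}. It states that
$$\edom_N\rr=\dom_N\rr=\{p\colon\det L(p)\ne0\}\qquad\text{for every }N\ge d,$$
and that $\det L(T)$ is exactly the least common denominator of the minors of $\rr(T)$. Theorem \ref{t:totred} shows that $L$ has size $d$ and replaces ``almost every point'' by ``every point''.

Section \ref{s:net} is combinatorial. It evaluates homogeneous polynomials along walks in small graphs.

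Section \ref{s:app} gives applications. By Theorem \ref{t:RIT}, $\rr$ takes an invertible value at every size $N\ge d/2$. If $\dom_m\rr\neq\emptyset$, it also does so at every size $km$ with
$$k\ge C\,d^{2/3}\log^3(2d),$$
where $C$ is an absolute constant. Theorem \ref{t:lg} shows that linear dependence of functions of degrees $d_1,\dots,d_\ell$ is decided at size $d_1+\dots+d_\ell$.

\subsection{Differences with earlier work}

The domain theorems of \cite{Vol17,Vol18,PV2} concern the stable extended domain and say nothing about multiplicities. For monic pencils, Helton, Klep and Vol\v{c}i\v{c} \cite{HKV} describe the factors of $\det L(T)$ for all sufficiently large $N$. Theorem \ref{t:main} has an explicit threshold and needs no scalar point in the domain. Theorem \ref{t:totred} is the counterpart, for the realizations of \cite{Vol18}, of the existence and uniqueness theorem for Fornasini--Marchesini realizations in \cite{PV1}.

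The best general bound for full pencils that we know of is $N\ge n-1$, due to Derksen and Makam \cite{DM}. Iwamasa \cite{Iwa} recently proved that $N\ge\max_{j\ge1}\operatorname{rank}A_j$ suffices, and recovered the bound $n-1$ in general. Both results hold in every characteristic. The use of division algebras for this problem goes back to \cite{IQS}.

For identity testing, \cite[Corollary 6.3]{Vol18} gives the size $m\lceil d/2\rceil$, and \cite{DM} gives a size of about $d$. We know of no earlier bound that is sublinear in $d$, even for polynomials; the logarithmic bound of \cite{AJMR} is in terms of the number of monomials. The local-global principle is due to \cite{CHSY}. It was made effective for polynomials in \cite{BK}, and for rational functions in \cite[Theorem 6.5]{Vol18} with the size $\frac12m^2\ell!(3d+4)$.

We do not determine the optimal thresholds in Theorems \ref{t:half} and \ref{t:main}; the known lower bounds have the order of a square root (Remark \ref{r:lower}). Our lower bound for matrix identities is also far from the exponential one conjectured by Bogdanov and Wee \cite{BW}.

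\section{Preliminaries}\label{s:prelim}

Let $\F$ be a field of characteristic $0$. We assume $g\ge2$, adding an unused letter if necessary. For a nc rational function $\rr$, the set $\dom_m\rr\subseteq M_m(\F)^g$ consists of the points where some expression for $\rr$ is defined. If $p\in\dom_m\rr$, then $I_k\otimes p\in\dom_{km}\rr\subseteq\edom_{km}\rr$.

Given $N$, let $T=(T_1,\dots,T_g)$ be generic $N\times N$ matrices. Let $\F[t]$ be the polynomial ring in their entries and $\K$ its field of fractions. Let $\cD\subseteq M_N(\K)$ be the generic division algebra and $Z\subseteq\K$ its center. We use three classical facts \cite[Section 3.2]{Row}:
\begin{itemize}
\item $\cD$ is a division ring containing the $T_j$;
\item $\cD\otimes_Z\K=M_N(\K)$, so elements of $\cD$ that are independent over $Z$ are independent over $\K$;
\item $a(\sigma T\sigma^{-1})=\sigma a(T)\sigma^{-1}$ for $a\in\cD$ and $\sigma\in\GL_N(\F)$.
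\end{itemize}
Recall also that for linearly independent $a_l\in M_N(\K)$ and arbitrary $c_l\in M_N(\K)$,
\begin{equation}\label{e:tensor}
\sum_l c_lHa_l=0\ \text{ for all }H\in M_N(\F)\quad\Longrightarrow\quad c_l=0\ \text{ for all }l.
\end{equation}

A \emph{pencil} of size $n$ is a matrix $L$ as in \eqref{e:rep} with $A_j\in M_n(\F)$. Its value at $p$ is $L(p)=A_0\otimes I+\sum_jA_j\otimes p_j$. It is \emph{full} if some $L(p)$ is invertible, or equivalently if $L$ is invertible over the free skew field. We abbreviate $u\otimes I$ and $v\otimes I$ to $u$ and $v$.

Every nonzero $\rr$ has a \emph{linear representation} \eqref{e:rep} with $L$ full, $u\in\F^{1\times n}$ and $v\in\F^n$. We call it \emph{minimal} if $n$ is least possible. In that case the entries of $uL^{-1}$ are linearly independent over $\F$, and so are the entries of $L^{-1}v$ \cite[Proposition 4.7]{CR}.

The following lemma is a special case of \cite[Lemma 3.9]{Vol17}.

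\begin{lem}\label{l:inv}
If $\rr=uL^{-1}v$ and $L(p)$ is invertible, then $p\in\dom\rr$ and $\rr(p)=uL(p)^{-1}v$.
\end{lem}

\begin{proof}
Choose a univariate polynomial $h$ with $h(L(p))=L(p)^{-1}$ and put $M=h(L)L$. Since $M(p)=I$, Gaussian elimination on $M$ only inverts pivots whose value at $p$ is the identity. Now use $L^{-1}=M^{-1}h(L)$.
\end{proof}

\section{Pencils over the generic division algebra}\label{s:pencils}

In this section we find sizes at which a pencil stays invertible and the entries of $L^{-1}v$ stay independent. Each statement has a mirror image, with rows and columns exchanged, which is proved in the same way.

\subsection{Directional independence and supports}

The first lemma is an elementary form of the known fact that $\cD$ has exponent $N$ in the Brauer group of $Z$.

\begin{lem}\label{l:dir}
Let $a_1,\dots,a_s\in\cD$ be linearly independent over $Z$, with $s\le N$. Then there is $b\in\F^N$ such that $a_1b,\dots,a_sb$ are linearly independent over $\K$.
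\end{lem}

\begin{proof}
Let $\beta$ be a column of $N$ new indeterminates, and suppose that the $a_l\beta$ are dependent over $\K(\beta)$. After discarding some of them, we may assume that every proper subfamily is independent. The relation
$$\sum_l\lambda_l(T,\beta)\,a_l\beta=0$$
is then unique up to a factor. By Cramer's rule its coefficients can be taken to be minors of order $s-1$. Clear denominators and remove common factors. The $\lambda_l\in\F[t,\beta]$ are now coprime, and homogeneous in $\beta$ of a common degree $e<N$.

For $\sigma\in\GL_N(\F)$, the polynomials $\lambda_l(\sigma T\sigma^{-1},\sigma\beta)$ form another coprime relation. So they equal $\chi(\sigma)\lambda_l(T,\beta)$ for some $\chi(\sigma)\in\F^*$. The function $\chi$ is a rational character of $\GL_N$, hence a power of the determinant. Taking $\sigma$ scalar shows that $N$ divides $e$. Thus $e=0$ and $\sum_l\lambda_la_l=0$, which contradicts the independence of the $a_l$ over $\K$.

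Hence the $a_l\beta$ are independent, and we can specialize $\beta$ because $\F$ is infinite.
\end{proof}

Given $\xi\in\cD^n$, let $a_1,\dots,a_s$ be a basis of the $Z$-span of its entries and write
\begin{equation}\label{e:supp}
\xi=\sum_{l=1}^s\eta_la_l,\qquad\eta_l\in Z^n.
\end{equation}
The $s$-dimensional space $\supp\xi\subseteq Z^n$ spanned by the $\eta_l$ is the \emph{support} of $\xi$. A row over $Z$ annihilates $\xi$ if and only if it annihilates $\supp\xi$.

For a subspace $U\subseteq Z^n$, let $U^\perp\subseteq Z^{1\times n}$ be its annihilator. The rows over $\cD$ that annihilate $U$ form a left $\cD$-space of dimension $n-\dim U$. For a pencil $L$ put $LU=\sum_{j=0}^gA_jU$. If $p$ has size $m$, then $L(p)$ maps $U\otimes Z^m$ into $LU\otimes Z^m$. Therefore
\begin{equation}\label{e:noshrink}
\dim LU\ge\dim U\quad\text{if $L$ is full.}
\end{equation}

\begin{lem}\label{l:der}
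Let $\xi\in\cD^n$ satisfy $L(T)\xi\in\F^n$. Let $\gamma\in\cD^{1\times n}$ be such that $\lambda=\gamma L(T)$ lies in $(\supp\xi)^\perp$. If $\lambda=0$ or $\dim\supp\xi<N$, then $\gamma$ annihilates $L(\supp\xi)$.
\end{lem}

\begin{proof}
Write $\xi$ as in \eqref{e:supp} and fix $j\ge1$. For $H\in M_N(\F)$, let $\partial$ be the derivation of $\K$ over $\F$ with $\partial T_j=H$ and $\partial T_i=0$ for $i\ne j$. Differentiating $L(T)\xi$ and $\lambda\xi$ gives
$$(A_j\otimes H)\xi=-L(T)\,\partial\xi,\qquad \lambda\,\partial\xi=-(\partial\lambda)\xi.$$
With $c_l=\gamma A_j\eta_l\in\cD$ we obtain
$$\Phi(H):=\sum_lc_lHa_l=(\partial\lambda)\xi\in\K a_1+\dots+\K a_s.$$
If $\lambda=0$, then all $c_l$ vanish by \eqref{e:tensor}.

Now let $s<N$. By linearity, $\Phi$ maps all of $M_N(\K)$ into a space of dimension $s$. Suppose that $c_1\ne0$, say, so that $c_1$ is invertible. Take $b$ from Lemma \ref{l:dir}. We can prescribe $Ha_1b$ freely while keeping $Ha_lb=0$ for $l>1$. Then $\Phi(H)b$ runs through $\K^N$, which is impossible since $s<N$.

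In both cases $\gamma A_j\eta_l=0$ for all $j\ge1$ and all $l$. Finally,
$$\gamma A_0\eta_l=\lambda\eta_l-\sum_{j\ge1}(\gamma A_j\eta_l)T_j=0.\qedhere$$
\end{proof}

The rank estimate for $\Phi$ can also be obtained from a lemma of Iwamasa \cite[Section 2.3]{Iwa}: a nonzero sum of $s$ two-sided multiplications on a division algebra of degree $N$ has rank at least $N^2/s$.

\subsection{Invertibility and independence}

\begin{thm}\label{t:half}
If $L$ is a full pencil of size $n$ and $N\ge n/2$, then $L(T)$ is invertible.
\end{thm}

\begin{proof}
Suppose that $L(T)$ is singular. Its right kernel $K\subseteq\cD^n$ and its left kernel $K'\subseteq\cD^{1\times n}$ have the same dimension $c\ge1$ over $\cD$. Let $U\subseteq Z^n$ and $W\subseteq Z^{1\times n}$ be the sums of the supports of the elements of $K$ and of $K'$, respectively.

Assume that $\dim U<N$. Every $\lambda\in U^\perp$ annihilates $K$, so it has the form $\gamma L(T)$. Hence the rows $\gamma$ with $\gamma L(T)\in U^\perp$ span a left $\cD$-space of dimension $n-\dim U+c$. They annihilate $LU$, by Lemma \ref{l:der} applied to every $\xi\in K$. So $\dim LU\le\dim U-c$, contrary to \eqref{e:noshrink}. Thus $\dim U\ge N$, and symmetrically $\dim W\ge N$.

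By the case $\lambda=0$ of Lemma \ref{l:der}, $K'$ annihilates $LU$, and therefore so does $W$. Consequently
$$N\le\dim U\le\dim LU\le n-\dim W\le n-N.$$
This proves the theorem for $2N>n$, over every field of characteristic $0$.

If $2N=n$, then $\dim U=\dim LU=N$. So invertible row and column operations over $Z$ make all the $A_j$ block triangular, with two diagonal blocks of size $N$. By the Nullstellensatz such operations also exist over $\overline\F$. The two diagonal pencils are full, so they are invertible at $T$ by the case already proved. This is a contradiction.
\end{proof}

\begin{prop}\label{p:indep}
Let $L$ be a full pencil of size $n\le N$, and let $\rr_i=u_iL^{-1}v$, $1\le i\le\ell$, be linearly independent over $\F$. Then the $\rr_i(T)$ are linearly independent over $\K$. Moreover, there are $b\in\F^N$ and $c\in\F^{1\times N}$ such that the columns $\rr_i(T)b$ are linearly independent over $\K$, and so are the rows $c\,\rr_i(T)$. The same holds for functions of the form $uL^{-1}v_i$.
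\end{prop}

\begin{proof}
The rows $u_i$ are independent, so $\ell\le N$. By Lemma \ref{l:dir} and its mirror image, it suffices to prove independence over $Z$.

By Theorem \ref{t:half} we can form $\xi=L(T)^{-1}v$; let $U=\supp\xi$. Suppose that $\sum_i\mu_i\rr_i(T)=0$ with $\mu_i\in Z$ not all zero. Then $\sum_i\mu_iu_i$ is a nonzero element of $U^\perp$, so $\dim U<n\le N$.

For $\lambda\in U^\perp$, the row $\gamma=\lambda L(T)^{-1}$ annihilates $LU$ by Lemma \ref{l:der}, and $\gamma v=\lambda\xi=0$. These rows span a left $\cD$-space of dimension $n-\dim U$. Hence $U'=LU+Zv$ satisfies $\dim U'\le\dim U$.

Let $p$ be a point of any size $m$ with $L(p)$ invertible. Then $L(p)$ maps $U\otimes Z^m$ onto $U'\otimes Z^m$. So the columns of $L(p)^{-1}v$ lie in $U\otimes Z^m$, and $\sum_i\mu_i\rr_i(p)=0$. Apply an $\F$-linear map $Z\to\F$ that does not annihilate all the $\mu_i$. This gives a nontrivial relation among the $\rr_i$ over $\F$, a contradiction.
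\end{proof}

\section{Realizations of noncommutative rational functions}\label{s:real}

Throughout this section $\rr=uL^{-1}v\neq0$ is a minimal linear representation of size $n$. We write $\zeta_1,\dots,\zeta_n$ for the entries of $uL^{-1}$ and $\xi_1,\dots,\xi_n$ for those of $L^{-1}v$. Proposition \ref{p:indep} applies to both families. We first determine the poles of $\rr(T)$, and then show that $n$ is the Sylvester degree.

\subsection{Extended domain and denominator}

\begin{thm}\label{t:main}
Let $N\ge n$.
\begin{enumerate}[\rm(1)]
\item Up to a nonzero scalar, $\det L(T)$ is the least common denominator of the minors of all orders of $\rr(T)$.
\item $\edom_N\rr=\dom_N\rr=\{p\in M_N(\F)^g\colon\det L(p)\ne0\}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{t:half}, $\det L(T)\ne0$. Fix an irreducible $f\in\F[t]$. We claim that each of the matrices
\begin{equation}\label{e:pbh}
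\begin{pmatrix}L(T)\\ u\end{pmatrix},\qquad\begin{pmatrix}L(T)&v\end{pmatrix}
\end{equation}
has a maximal minor that is not divisible by $f$. This is the Popov--Belevitch--Hautus condition of control theory, along the hypersurface $f=0$.

The polynomial $f$ depends on some $T_j$. Choose $p\in M_N(\F)^g$, $b\in\F^N$ and $c\in\F^{1\times N}$ such that:
\begin{itemize}
\item $L(p)$ is invertible;
\item the columns $\zeta_i(p)b$ are independent, and so are the rows $c\,\xi_i(p)$;
\item the derivative of $f$ at $p$ in the direction $bc$ of the $j$th matrix is nonzero.
\end{itemize}
These conditions are Zariski open. The second can be met by Proposition \ref{p:indep}, and the third because matrices of rank one span $M_N(\F)$. So they can be met simultaneously.

The restriction of $f$ to the line on which $p_j$ is replaced by $p_j+\tau bc$ is not constant. Hence $f(q)=0$ at a point $q$ of this line, with $\tau\in\overline\F$. We have $L(q)=L(p)+\tau A_j\otimes bc$.

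Suppose that $L(q)x=0$ and $ux=0$. The first equation gives $x=L(p)^{-1}(\eta\otimes b)$, where $\eta=-\tau(A_j\otimes c)x$. The second then reads $\sum_i\eta_i\zeta_i(p)b=0$. So $\eta=0$ and $x=0$. Likewise, a row $y$ with $yL(q)=0$ has the form $(\eta'\otimes c)L(p)^{-1}$, and $yv=0$ gives $\sum_i\eta'_i\,c\,\xi_i(p)=0$, so $y=0$. Thus both matrices \eqref{e:pbh} have full rank at $q$, which proves the claim.

Let $\cO$ be the localization of $\F[t]$ at $(f)$, a discrete valuation ring. By the claim there are matrices $\alpha,\beta$ over $\cO$ with $\alpha L(T)+\beta u=I$, and also $L(T)\cO^{nN}+v\cO^N=\cO^{nN}$. Consider the map
$$L(T)^{-1}\cO^{nN}/\cO^{nN}\to\K^N/\cO^N,\qquad x\mapsto ux.$$
It is injective because $x=\alpha L(T)x+\beta ux$. Since $L(T)^{-1}\cO^{nN}=\cO^{nN}+L(T)^{-1}v\cO^N$, it yields an isomorphism
$$\cO^{nN}/L(T)\cO^{nN}\cong\big(\cO^N+\rr(T)\cO^N\big)/\cO^N.$$
The length of the left side is the multiplicity of $f$ in $\det L(T)$. By the Smith--McMillan form over $\cO$, the length of the right side is the largest multiplicity of $f$ in the denominator of a minor of $\rr(T)$. This proves (1).

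An irreducible polynomial occurs in the denominator of some minor if and only if it occurs in the denominator of some entry. So $\edom_N\rr=\{p\colon\det L(p)\ne0\}$. By Lemma \ref{l:inv} this set lies in $\dom_N\rr\subseteq\edom_N\rr$, and (2) follows.
\end{proof}

At smaller sizes, one direct sum replaces the infinitely many in the definition of the stable extended domain.

\begin{cor}\label{c:dom}
Let $p\in M_m(\F)^g$ and fix an integer $k\ge n/m$. Then
$$p\in\dom_m\rr\iff I_k\otimes p\in\edom_{km}\rr\iff\det L(p)\ne0.$$
\end{cor}

\begin{proof}
The first condition implies the second. The second implies the third by Theorem \ref{t:main}, and the third implies the first by Lemma \ref{l:inv}.
\end{proof}

\subsection{Totally reduced realizations about every point}

We recall the terminology of \cite{Vol18}. Let $p\in\dom_m\rr$ and $\cA=M_m(\F)$. Then $\rr(p+x)$ expands as a series in letters $x_1,\dots,x_g$ that do not commute with $\cA$. A \emph{realization} about $p$ of dimension $n'$ is a triple $(\mathbf c,\mathbf A,\mathbf b)$ with
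$$\rr(p+x)=\sum_w\mathbf c\mathbf A^w\mathbf b.$$
Here $\mathbf c\in\cA^{1\times n'}$, $\mathbf b\in\cA^{n'}$, each $\mathbf A^{x_j}$ is a matrix over the bimodule $\cA x_j\cA$, and $\mathbf A^w$ is the product along the word $w$. The \emph{obstruction modules} are
$$\cU^L=\{\mathbf u\in\cA^{1\times n'}\colon\mathbf u\mathbf A^w\mathbf b=0\ \forall w\},\quad
\cU^R=\{\mathbf v\in\cA^{n'}\colon\mathbf c\mathbf A^w\mathbf v=0\ \forall w\}.$$
The realization is \emph{totally reduced} if both are zero. Such realizations have minimal dimension, and any two are similar by a unique matrix \cite[Theorem 4.13, Corollary 4.14]{Vol18}.

\begin{thm}\label{t:totred}
The Sylvester degree of $\rr$ equals $n$. About every point of $\dom\rr$, every minimal realization of $\rr$ is totally reduced. In particular, it is unique up to a unique similarity.
\end{thm}

\begin{proof}
Let $p\in\dom_m\rr$. By Corollary \ref{c:dom} we can put $P=L(p)^{-1}\in M_n(\cA)$. Then $\mathbf c=u$, $\mathbf A^{x_j}=-PA_jx_j$, $\mathbf b=Pv$ is a realization of dimension $n$.

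Let $\mathbf u\in\cU^L$. This means that the series $\sum_i\mathbf u_i\,\xi_i(p+x)$ is zero. Take $N=km\ge n$. The rational matrix $\sum_i(I_k\otimes\mathbf u_i)\xi_i(T)$ has zero Taylor series at $I_k\otimes p$, so it vanishes. Substituting $\sigma T\sigma^{-1}$ for $T$ gives
$$\sum_i(I_k\otimes\mathbf u_i)\,\sigma\,\xi_i(T)=0$$
for all invertible $\sigma$, and hence for all $\sigma\in M_N(\F)$. By Proposition \ref{p:indep} and \eqref{e:tensor}, $\mathbf u=0$. If $\mathbf v\in\cU^R$, then $\sum_i\zeta_i(p+x)(L(p)\mathbf v)_i=0$, and the same argument gives $\mathbf v=0$. So the realization is totally reduced, and the Sylvester degree is $n$.

By \cite[Lemma 4.12 and the proof of Theorem 4.13]{Vol18}, a realization of dimension $n$ determines a module $\cW_0\subseteq\cA^{1\times n}$ with $\dim_\F\cW_0=m^2n-\dim_\F\cU^R$, and the dimension of $\cW_0/(\cW_0\cap\cU^L)$ depends only on the series. For the realization above this dimension is $m^2n$. This forces $\cU^R=0$ and $\cU^L=0$ for every other realization of dimension $n$.
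\end{proof}

\begin{rem}\label{r:lower}
Derksen and Makam \cite{DM} construct full pencils of size $O(k^2)$ that are singular on all $k\times k$ matrices. Hence the threshold in Theorem \ref{t:half} cannot be $o(\sqrt n)$. The same holds for Theorem \ref{t:main}. In such a pencil, take a largest submatrix that is invertible on generic $k\times k$ matrices, and a nonzero entry $\mathbf s$ of its Schur complement. Then $\rr=\mathbf s\,z_{g+1}^{-1}$ has degree $O(k^2)$ and vanishes at size $k$, so $0\in\edom_k\rr$. At all large sizes $\det\rr(T)$ has a pole along $\det T_{g+1}=0$, so $0\notin\dom_k\rr$.
\end{rem}

\section{Evaluations along networks}\label{s:net}

A nonzero homogeneous polynomial of degree $D$ can be detected by a path with $D$ edges. In this section we fold the path onto a much smaller graph. Long stretches of the path will share a few common tracks, and short markers between them will prevent cancellation among the orders in which the stretches can be traversed.

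Several ingredients are borrowed. The ranks $\rho_i$ below are Nisan's \cite{Nis}, and automata are used as matrix substitutions in \cite{AJMR}. The distinction between periodic and nonperiodic factors is familiar from Shirshov's lemma and from Robson's work on separating words \cite{Rob}.

Let $\fX$ be a finite ordered alphabet, and let $f=\sum_{|w|=D}f_ww$ be nonzero. For $0\le i\le D$, let $\rho_i\ge1$ be the rank of the matrix $(f_{ww'})_{|w|=i,\,|w'|=D-i}$. Put $\rho_i=0$ for $i>D$. We identify the letters with the standard basis of $\F^\fX$ and regard $f$ as a $D$-linear form on this space. Words, and linear combinations of words of equal length, can then be substituted for blocks of consecutive arguments.

Fix a set of \emph{labels} $\Xi\subseteq\F^\fX$. We assume that it contains the letters, is closed under scaling, and is the image of a polynomial map on an affine space. A \emph{network} is a finite directed multigraph with a chosen source and sink, and a label $\lambda_e\in\Xi$ on each edge $e$. The \emph{value} of $f$ on it is the sum of $f(\lambda_{e_1},\dots,\lambda_{e_D})$ over all walks $e_1,\dots,e_D$ from the source to the sink.

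\begin{thm}\label{t:net}
Let $d\ge2$ and $\sum_i\rho_i\le d$. Then $f$ has a nonzero value on a network with $O(d^{2/3}\log^3d)$ edges. The implied constant is absolute.
\end{thm}

\subsection{Points with few distinct coordinates}

The next lemma combines the halving recursion used for read-once branching programs (cf.\ \cite{FS}) with a fooling set argument.

\begin{lem}\label{l:few}
Let $G(X_1,\dots,X_R)$ be a nonzero polynomial, where all the $X_j$ range over the same affine space. Suppose that for each $i$, $G$ is a sum of at most $d$ products $G'(X_1,\dots,X_i)G''(X_{i+1},\dots,X_R)$. Then $G$ is nonzero at a point where the $X_j$ take at most $1+\lceil\log_2R\rceil\lfloor\log_2d\rfloor$ distinct values.
\end{lem}

\begin{proof}
We use induction on $R$; the case $R=1$ is clear. Split the variables at $i=\lceil R/2\rceil$ and write $G=\sum_{a=1}^\rho G'_aG''_a$ with $\rho\le d$ minimal. A nontrivial linear combination of the $G'_a$ is nonzero. It arises from $G$ by applying a linear functional in the remaining variables, so it satisfies the hypothesis of the lemma. The same holds for the $G''_a$. Let $q$ be the bound of the lemma for $\lceil R/2\rceil$ variables.

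For a tuple $S$ of points, let $U'(S)\subseteq\F^\rho$ be spanned by the values of $(G'_a)_a$ with all arguments in $S$. Define $U''(S)$ likewise. Call a pair $(S',S'')$ \emph{active} if $U'(S')$ is not orthogonal to $U''(S'')$. This is a Zariski open condition, and it implies that $G$ is nonzero at a point with all coordinates in $S'\cup S''$.

By induction, the spaces $U'(S)$ for $q$-tuples $S$ together span $\F^\rho$, and so do the spaces $U''(S)$. Hence there is an active pair of $q$-tuples. Let $t\ge0$ be least such that some active pair of $q$-tuples has the form $((C,S'),(C,S''))$ with $S'$ and $S''$ of length $t$. Then $q+t$ values suffice, and it remains to show that $2^t\le d$.

Take a tuple $C$ and points $y_i^0,y_i^1$ for $1\le i\le t$. For $\epsilon\in\{0,1\}^t$ put $S'_\epsilon=(y_i^{\epsilon_i})_i$ and $S''_\epsilon=(y_i^{1-\epsilon_i})_i$. For a generic choice, all the pairs $((C,S'_\epsilon),(C,S''_\epsilon))$ are active. If $\epsilon\ne\delta$, then $S'_\epsilon$ and $S''_\delta$ share a point, so $((C,S'_\epsilon),(C,S''_\delta))$ is not active by the minimality of $t$. We obtain two families of $2^t$ vectors in $\F^\rho$ whose matrix of pairings is diagonal and invertible. Thus $2^t\le\rho$.
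\end{proof}

\subsection{Markers}

Let $\omega=\omega_1\cdots\omega_D$ be the lexicographically largest word with $f_\omega\ne0$, and write $\omega(a,b]=\omega_{a+1}\cdots\omega_b$. A word is \emph{$s$-simple} if it equals $w'w^ew''$ with $e\ge0$ and $|w'|+|w|+|w''|\le10s$. Let $\theta$ be the least power of two with $\theta^3\ge d$, and put $\Lambda=2^{10}\theta^2$.

\begin{lem}\label{l:markers}
There are $R\ge0$, integers $0=x_0<i_1<x_1<\dots<i_R<x_R\le D$, numbers $W_j\in\{1,2,4,\dots\}$, and linear combinations $\varphi_j$ of words of length $x_j-i_j$, with the following properties.
\begin{enumerate}[\rm(a)]
\item $\Lambda\le i_j-x_{j-1}<2\Lambda$, and $\omega(x_R,D]$ is $\Lambda$-simple.
\item For every $W$, we have $W\cdot\#\{j\colon W_j=W\}\le\theta/128$.
\item $\varphi_j$ equals $\omega(i_j,x_j]$ plus a combination of lexicographically larger words. All words in $\varphi_j$ are $\theta W_j$-simple.
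\item If $k<j$ and $W_k=W_j$, then $f(w',\varphi_j,w'')=0$ for all words $w'$ of length $i_k$ and all words $w''$ of the remaining length.
\end{enumerate}
\end{lem}

\begin{proof}
We use the one-sided Hardy--Littlewood maximal function
$$M(i)=\max_{n\ge1}\frac{\rho_i+\dots+\rho_{i+n-1}}{n}\ge\rho_i.$$
At most $d/\mu$ integers $i\ge0$ satisfy $M(i)>\mu$. Indeed, they can be covered from left to right by disjoint intervals on which the average of $\rho$ exceeds $\mu$.

We construct the data in order. Suppose that $x=x_{j-1}$ is known. If $\omega(x,D]$ is $\Lambda$-simple, we stop. Otherwise $D-x>10\Lambda$, and we look for $i_j$ in $J=[x+\Lambda,x+2\Lambda)$. The intervals $J$ of different stages are disjoint.

\emph{Step 1: the choice of $W_j$.} Let $W=W_j$ be the least number in $\{1,2,4,\dots\}$ such that at most $\Lambda/4$ elements of $J$ satisfy $M(i)>W$. Then more than $\Lambda/4$ of them satisfy $M(i)>W/2$. If $R_W$ stages up to and including this one have this value of $W$, then $R_W\Lambda/4\le2d/W$. So $R_WW\le\theta/128$, which is (b).

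Put $s=\theta W$; it divides $\Lambda$. Cut $J$ into \emph{cells} $[a,a+s)$. At least half of the cells contain $s/2$ or more elements with $M(i)\le W$.

\emph{Step 2: many distinct simple words.} For a cell $[a,a+s)$, let $y=y(a)$ be the least integer $y\ge a+s$ such that either $y+4s>D$, or $\omega(y,y+2s+1]$ has no period $\le s$.

The word $\omega(a+s,y]$ has a period $\le s$. To see this, we may assume $y>a+s$. Let $p\le s$ be a period of $\omega(a+s,3s+a+1]$. Suppose that $\omega(a+s,n]$ has period $p$, where $a+3s+1\le n<y+2s$. The word $\omega(n-2s,n+1]$ has a period $p'\le s$, so
$$\omega_{n+1}=\omega_{n+1-p'}=\omega_{n+1-p'-p}=\omega_{n+1-p}.$$
Hence the period $p$ propagates.

If $y+4s>D$, then $\omega(x,D]=\omega(x,a+s]\,\omega(a+s,y]\,\omega(y,D]$ would be $\Lambda$-simple. So $y+4s\le D$, and $\omega(y,y+2s+1]$ has no period $\le s$.

Call the $s$ integers $\ell$ with $y-a+2s<\ell\le y-a+3s$ the \emph{lengths} of the cell. Fix one of them. For $i$ in the cell we have $i<y$ and $y+2s+1\le i+\ell<y+4s$. Hence the words $\omega(i,i+\ell]$ are $s$-simple and contain $\omega(y,y+2s+1]$. They are pairwise distinct, because equality for $i<i'$ would give $\omega(i,i'+\ell]$ the period $i'-i<s$.

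\emph{Step 3: the choice of a cell and a length.} Put
$$h(\ell)=\sum_{k<j,\ W_k=W}\rho_{i_k+\ell},$$
and call $\ell\ge0$ \emph{heavy} if $h(\ell)\ge\theta/2$. Step 4 ensures that $M(i_k)\le W_k$ at every stage. So $\sum_{\ell<n}h(\ell)\le nR_WW\le n\theta/128$, and at most $n/64$ integers in $[0,n)$ are heavy. Moreover, the $i_k$ are at least $\Lambda$ apart. So the sum of $h$ over any $\Lambda$ consecutive integers is at most $d\le\theta\Lambda/2^{10}$, and at most $\Lambda/512$ of them are heavy.

Call a cell \emph{blocked} if all its lengths are heavy. Group the cells according to the value of $y(a)$, which is nondecreasing in $a$. The sets of lengths of the $t$ cells in a group are disjoint, and their union is an interval of $ts\le\Lambda$ integers. In particular, the last group contains at most $\Lambda/(512s)$ blocked cells.

In any other group, the last cell satisfies $y(a)<a+2s$, since otherwise $y(a+s)=y(a)$. All lengths in the group are then less than $(t+4)s\le5ts$, so at most $5t/64$ of its cells are blocked.

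Altogether, fewer than half of the cells are blocked. By Step 1 there is a cell that has at least $s/2$ elements with $M(i)\le W$, and a length $\ell$ that is not heavy.

\emph{Step 4: the choice of $\varphi_j$.} For $k<j$, let $S_k$ be the span of the functions $w\mapsto f_{w'ww''}$ on words of length $\ell$, where $|w'|=i_k$. The forms $f(w',\cdot)$ span a space of dimension $\rho_{i_k}$, and each has rank at most $\rho_{i_k+\ell}$ when split after $\ell$ letters. So $\dim S_k\le\rho_{i_k}\rho_{i_k+\ell}$. The sum $S$ of the $S_k$ with $W_k=W$ therefore has dimension at most $Wh(\ell)<s/2$.

The chosen cell provides at least $s/2$ distinct words $\omega(i,i+\ell]$ with $M(i)\le W$. Some nontrivial linear combination $\varphi_j$ of them is annihilated by $S$. Let $\omega(i_j,i_j+\ell]$ be the smallest word occurring in it, scale its coefficient to $1$, and put $x_j=i_j+\ell$. Then (c) and (d) hold, and $M(i_j)\le W_j$.
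\end{proof}

\subsection{Construction of the network}

An $s$-simple word $w'w^ew''$ is spelled by a \emph{gadget} with at most $30s$ edges, labeled by letters. If $e\le2$ or $w$ is empty, the gadget is a path. Otherwise it is a path spelling $w'www''$, with a cycle spelling $w$ attached between the two copies of $w$. The \emph{intended passage} uses each edge of the path once and the cycle $e-2$ times. No other walk through the gadget has these multiplicities.

\begin{proof}[Proof of Theorem \ref{t:net}]
Take the data of Lemma \ref{l:markers}. Put $n_j=i_j-x_{j-1}$ and $\omega'=\omega(x_R,D]$. For a sequence $X$ of $2\Lambda$ labels, let $X^{[n]}$ denote its last $n$ terms. Consider
$$G(X_1,\dots,X_R)=f\big(X_1^{[n_1]},\varphi_1,X_2^{[n_2]},\varphi_2,\dots,X_R^{[n_R]},\varphi_R,\omega'\big).$$
If each $X_j^{[n_j]}$ spells $\omega(x_{j-1},i_j]$, then $G=f_\omega\ne0$, by (c) and the maximality of $\omega$. When split after $X_j$, the function $G$ is a sum of at most $\rho_{x_j}\le d$ products. Parametrize the labels and apply Lemma \ref{l:few}, noting that $R\le d$. We obtain $X_1,\dots,X_R$ with $G(X_1,\dots,X_R)\ne0$, among which only $O(\log^2d)$ are distinct. (For $R=0$ there is nothing to choose.)

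Choose a word $w_j$ occurring in each $\varphi_j$, and build a network as follows.
\begin{itemize}
\item For each value $W$ among the $W_j$, take a vertex $o_W$.
\item For each distinct pair $(W,X)$ among the $(W_j,X_j)$, take a \emph{track}: a path labeled by $X$ and ending at $o_W$.
\item Let $p_j$ be the vertex on the track $(W_j,X_j)$ at distance $n_j$ from its end, and let $p_{R+1}$ be a new vertex. The source is $p_1$.
\item Join $o_{W_j}$ to $p_{j+1}$ by a gadget for $w_j$. Join $p_{R+1}$ to the sink by a gadget for $\omega'$.
\end{itemize}
No other vertices are identified. By (b) there are at most $\log_2\theta$ values of $W$. So the tracks have $O(\Lambda\log^3d)$ edges, and the gadgets have at most $30\Lambda+30\theta\sum_jW_j=O(\theta^2\log d)$ edges. The total is $O(d^{2/3}\log^3d)$.

Multiply the label of each gadget edge by its own indeterminate. In the value of $f$, take the coefficient $V$ of the monomial that records one intended passage through every gadget. A walk has no choice while it is on a track, and it can leave $o_W$ only through a gadget. So a contributing walk is determined by the order $\pi$ in which it passes the gadgets for $w_1,\dots,w_R$, and
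$$V(w_1,\dots,w_R)=\sum_\pi f\big(X_1^{[n_1]},w_{\pi(1)},X_{\pi(1)+1}^{[n_{\pi(1)+1}]},w_{\pi(2)},\dots,w_{\pi(R)},\omega'\big).$$
The sum is over the permutations with $\pi(R)=R$ and $W_{\pi(k)}=W_{\pi(k-1)+1}$ for all $k$, where $\pi(0)=0$. This set does not depend on the words $w_j$, so we can extend $V$ multilinearly and evaluate it at $(\varphi_1,\dots,\varphi_R)$.

If $\pi$ is not the identity, let $k$ be least with $j=\pi(k)\ne k$. Then $j>k$ and $W_j=W_k$, and $\varphi_j$ is preceded by exactly $i_k$ arguments. This term vanishes by (d). Therefore
$$V(\varphi_1,\dots,\varphi_R)=G(X_1,\dots,X_R)\ne0.$$
So $V(w_1,\dots,w_R)\ne0$ for some choice of the words. For that choice the value of $f$ is a nonzero polynomial in the indeterminates, and we specialize them in $\F$.
\end{proof}

\section{Applications}\label{s:app}

We now apply the preceding results to two testing problems. By Theorem \ref{t:totred}, the Sylvester degree is at most the size of any linear representation. In particular, it is bounded by a constant multiple of the length of any expression for the function.

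\subsection{Rational identity testing}

\begin{thm}\label{t:RIT}
There is an absolute constant $C$ with the following property. Let $\rr\ne0$ have Sylvester degree $d$. Then $\rr$ takes an invertible value on $\dom_N\rr$ in each of these cases:
\begin{enumerate}[\rm(1)]
\item $N\ge d/2$;
\item $N=km$, where $\dom_m\rr\ne\emptyset$ and $k\ge C\,d^{2/3}\log^3(2d)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\rr=uL^{-1}v$ be minimal, so that $L$ has size $d$. Since $\cD$ is a division ring, a function with a nonzero value at some size has an invertible value at that size.

(1) After scalar row and column operations, we may assume that $u$ and $v$ are the first standard vectors. Delete the first row and column of $L$ to get a pencil $L'$. By Jacobi's identity, $\det\rr(p)=\det L'(p)/\det L(p)$ on the domain. Hence $L'$ is full, and Theorem \ref{t:half} applies to both $L$ and $L'$.

(2) Let $p\in\dom_m\rr$. By Corollary \ref{c:dom} we can write $L(p)^{-1}=\sum_{a,b}P_{ab}\otimes e_{ab}$, where the $e_{ab}$ are the matrix units of $M_m(\F)$. Let $\fX$ be the set of triples $(j,a,b)$ with $1\le j\le g$ and $1\le a,b\le m$. Put $M_{(j,a,b)}=A_jP_{ab}$, extend $M$ multiplicatively to words, and let $\tilde e_{ab}=I_k\otimes e_{ab}$. For $H\in M_{km}(\F)^g$, the coefficient of $\tau^h$ in $\rr(I_k\otimes p-\tau H)$ is
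\begin{equation}\label{e:taylor}
\sum_{a_0,b_0}\ \sum_{|w|=h}\big(uP_{a_0b_0}M_wv\big)\,\tilde e_{a_0b_0}H_{j_1}\tilde e_{a_1b_1}\cdots H_{j_h}\tilde e_{a_hb_h},
\end{equation}
where $w=(j_1,a_1,b_1)\cdots(j_h,a_h,b_h)$.

If all the scalars $uP_{a_0b_0}M_wv$ were zero, then $\rr$ would vanish at all sizes divisible by $m$, and so $\rr=0$. Hence we can fix $a^*,b^*$ such that the series with coefficients $u'M_wv$, where $u'=uP_{a^*b^*}$, is nonzero. Let $f$ be its lowest homogeneous component, of degree $D$.

The matrix $(u'M_wM_{w'}v)_{|w|,|w'|\le D}$ has rank at most $d$. Its blocks with $|w|+|w'|<D$ vanish, and its blocks with $|w|+|w'|=D$ have ranks $\rho_0,\dots,\rho_D$. So $\sum_i\rho_i\le d$.

Apply Theorem \ref{t:net} with the labels $(y_j\alpha_a\beta_b)_{(j,a,b)}$, where $y\in\F^g$ and $\alpha,\beta\in\F^m$. We get a network on which $f$ has a nonzero value, with vectors $y^e,\alpha^e,\beta^e$ on each edge $e$. Add an edge $e_0$ from a new vertex to the source. Let $\alpha^{e_0}$ and $\beta^{e_0}$ be the standard vectors with indices $a^*$ and $b^*$.

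Let $k$ be the total number of edges, and index the standard basis $(\varepsilon_e)$ of $\F^k$ by the edges. Put
$$H_j=\sum_{e\to e'}y_j^{e'}\,(\varepsilon_e\otimes\beta^e)(\varepsilon_{e'}\otimes\alpha^{e'})^\top,$$
where $e\to e'$ means that $e'$ starts where $e$ ends. Take \eqref{e:taylor} with $h=D$. Multiply it by $(\varepsilon_{e_0}\otimes\alpha^{e_0})^\top$ on the left, and on the right by the sum of $\varepsilon_e\otimes\beta^e$ over the edges $e$ that end at the sink. Since
$$(\varepsilon_e\otimes\alpha^e)^\top\tilde e_{ab}(\varepsilon_{e'}\otimes\beta^{e'})=\delta_{ee'}\alpha^e_a\beta^e_b,$$
the result is the value of $f$ on the network. So $\rr$ has a nonzero value at size $km$, where $k=O(d^{2/3}\log^3(2d))$. Adding copies of $p$ as direct summands gives all larger $k$.
\end{proof}

Under the hypotheses of the next corollary, \cite[Corollary 6.3]{Vol18} gives $d\ge2k+1$.

\begin{cor}
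Let $\rr\ne0$ have Sylvester degree $d$, and let $\dom_m\rr\ne\emptyset$. If $\rr$ vanishes on $\dom_{km}\rr$, then
$$d\ge2km+1\qquad\text{and}\qquad d\ge\frac{c\,k^{3/2}}{\log^{9/2}(2k)}$$
for an absolute constant $c>0$. In particular, an algebraic branching program that computes a nonzero polynomial identity of $M_k(\F)$ has at least $c\,k^{3/2}/\log^{9/2}(2k)$ vertices.
\end{cor}

\begin{proof}
Theorem \ref{t:RIT} gives $km<d/2$ and $k<Cd^{2/3}\log^3(2d)$, and the two bounds follow. A branching program with $n$ vertices and matrix of edge labels $B$ computes an entry of $(I-B)^{-1}$. This is a linear representation of size $n$.
\end{proof}

\subsection{Local and global linear dependence}

\begin{thm}\label{t:lg}
Let $\rr_1,\dots,\rr_\ell$ be nonzero nc rational functions of Sylvester degrees $d_1,\dots,d_\ell$, and let $N\ge d_1+\dots+d_\ell$. Suppose that the vectors $\rr_1(p)b,\dots,\rr_\ell(p)b$ are linearly dependent for all $p\in\bigcap_i\dom_N\rr_i$ and all $b\in\F^N$. Then $\rr_1,\dots,\rr_\ell$ are linearly dependent over $\F$. In particular, this conclusion holds if the matrices $\rr_i(p)$ are linearly dependent for all such $p$.
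\end{thm}

\begin{proof}
Take minimal linear representations of the $\rr_i$. Let $L$ be the direct sum of their pencils, and stack their columns into one column $v$. Then $\rr_i=u_iL^{-1}v$ for suitable rows $u_i$, and $L$ has size $\sum_id_i\le N$. If the $\rr_i$ were independent, Proposition \ref{p:indep} and a specialization of $T$ would give $p$ and $b$ with independent vectors $\rr_i(p)b$.
\end{proof}

\begin{rem}
The bound is attained for every $\ell\ge2$. The functions $(z_1-i)^{-1}$, $1\le i\le\ell$, are independent and have degree $1$. At size $\ell-1$ their values lie in $\F[p_1]$, which has dimension at most $\ell-1$.
\end{rem}

\end{document}
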